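# A Woodin cardinal from mutually stationary cofinality patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that for every $f:\omega\to\{0,1\}$, every structure on $\aleph_\omega$ has a substructure $X$ with $\operatorname{cof}(X\cap\aleph_n)=\aleph_{f(n)}$ for all $n>1$. We show that there is an inner model with a Woodin cardinal. The same holds for any other pair of cofinalities, with no assumption on cardinal arithmetic. The previous lower bound was $0^\P$. The proof rests on a theorem about substructures of the core model that requires no closure of the substructure.

## 1 Introduction

Write $\operatorname{cof}(X\cap\tau)$ for the cofinality of the order type of $X\cap\tau$. Call a bounded function $f:\omega\to\omega$ a *stationary pattern* if every structure on $\aleph_\omega$ in a countable language has a substructure $X$ with
$$\operatorname{cof}(X\cap\aleph_n)=\aleph_{f(n)}\quad\text{for all }n>\max f.$$
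In the terminology of Foreman and Magidor [FM], the sets $\aleph_n\cap\operatorname{cof}(\aleph_{f(n)})$ are mutually stationary.

The question of which patterns are stationary is due to Baumgartner, see [Ba] and [LS]. Some patterns that are not eventually constant need only modest large cardinals. For instance, Koepke [Ko] makes $\omega$ and $\omega_1$ alternate using one measurable cardinal, and Liu and Shelah [LS] obtain patterns from measurables and from pcf theory.

Much less is known about the strength of having *all* patterns. Jensen [Je] showed, from a supercompact cardinal, that every $f:\omega\to\{0,1\}$ can be stationary at once. In the other direction, Adolf, Cox and Welch [ACW] derived $0^\P$, the sharp for a strong cardinal, from the stationarity of all patterns in two uncountable cofinalities. Adolf [Ad19] extended this to allow countable cofinality. To our knowledge these are the best lower bounds to date.

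**Theorem 1.1:** *Let $k<l<\omega$. If every $f:\omega\to\{k,l\}$ is a stationary pattern, then there is an inner model with a Woodin cardinal.*

This is immediate from the next theorem, which also shows that a non-meager or non-null set of patterns is enough.

**Theorem 1.2:** *Suppose there is no inner model with a Woodin cardinal. Then there is an infinite $J\subseteq\omega$ on which every stationary pattern is eventually constant.*

The underlying fact holds at every singular cardinal.

**Theorem 1.3:** *Suppose there is no inner model with a Woodin cardinal. Let $\lambda$ be a singular cardinal and $N=K\|(\lambda^{++})^K$. There is a club $C\subseteq\lambda$ of $K$-cardinals, definable over $N$, with the following property. If $X\prec N$, $|X|<\lambda$, and $X\cap\lambda$ is cofinal in $\lambda$, then $\operatorname{cof}(X\cap(\beta^+)^K)$ has the same value for all sufficiently large $\beta\in C\cap X$.*

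At uncountable cofinality a single pattern is therefore sufficient.

**Corollary 1.4:** *Let $k<l<\omega$, and let $S\subseteq\omega_1$ be stationary and co-stationary. Suppose every structure on $\aleph_{\omega_1}$ in a countable language has a substructure $X\supseteq\omega_1$ such that, for infinite $\alpha<\omega_1$, $\operatorname{cof}(X\cap\aleph_{\alpha+1})$ is $\aleph_k$ if $\alpha\in S$ and $\aleph_l$ otherwise. Then there is an inner model with a Woodin cardinal.*

Our main idea comes from Adolf's work on long Chang's Conjecture [Ad21], whose precursors for linear iterations are in [ACW] and [Ad19] and go back to Magidor. One compares $K$ with the collapse of a substructure. Weak covering translates the cofinalities of the substructure into cofinalities of successor cardinals of the collapse. After the last drop on a branch, however, all successors of cardinals that the branch does not overlap have the same cofinality.

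There are two obstacles to using this idea here.

First, in [Ad21] the cofinalities increase, and this prevents overlaps. Ours are bounded. We use instead a witness that $\lambda$ is not Woodin to find a club, independent of $X$, whose points are eventually not overlapped. The fact that branch extenders are strong for predicates in the range of the branch embedding is familiar from universality arguments [St96]. Products of successor cardinals of $K$ are analysed below a Woodin cardinal in [GSS].

Second, our substructures need not be closed under countable suprema, so the covering argument of [MSS] used in [Ad21] is unavailable. We allow the collapse to move, and we allow the $K$-side not to drop. The non-dropping case is handled by weak covering in $V$ and by choosing the witness to non-Woodinness canonically.

Mutual stationarity of arbitrary stationary sets of one fixed cofinality is a different principle, studied in [KW] and [BN]. We recall an announcement of stronger lower bounds for that principle by Adolf, Ben-Neria, Schindler and Zeman, but have not seen a written account.

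### 1.1 Fine structure basics

Premice and iteration trees are those of [MS] and [St10]. The passive initial segment of $M$ of height $\alpha$ is $M\|\alpha$. We write $\operatorname{Hull}^M_{n+1}(x)$ for the closure of $x$ under the canonical $r\Sigma_{n+1}$ Skolem function, with the lower standard parameters included. The theory $\mathrm{ZFC}^-$ includes Collection.

**Theorem 1.5 (Jensen–Steel [JS], using [MSS] and [MSc]):** *Suppose there is no inner model with a Woodin cardinal. Then the core model $K$ is a proper class premouse satisfying $\mathrm{ZFC}$, with a unique iteration strategy for set-sized trees. If $\tau\geq\omega_2$ is a successor cardinal of $K$, then $\operatorname{cof}(\tau)\geq|\tau|$. In particular, $K$ computes successors of singular cardinals correctly.*

The model $N$ of Theorem 1.3 has no Woodin cardinals. Its strategy is unique too, so the Dodd–Jensen lemma applies [St10, §4]. That is, suppose $M$ is an iterate of $N$ and $\pi:N\to P\trianglelefteq M$ is elementary. Then $P=M$, the main branch does not drop, and the iteration map is pointwise at most $\pi$ on ordinals.

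Let $\mathcal T$ be a normal, maximal tree on $N$, with models $M_\gamma$, extenders $E_\gamma$ and embeddings $\iota_{\gamma,\xi}$. Let $\nu(E)$ be the natural length of $E$. Let $\nu_\gamma$ be the supremum of $\nu(E)$ over the extenders used on $[0,\gamma]_{\mathcal T}$. We use the following standard facts.

**(T1)** If $\zeta<\xi$, then $\operatorname{lh}(E_\zeta)$ is a cardinal of $M_\xi$, and $M_\zeta\|\operatorname{lh}(E_\zeta)=M_\xi\|\operatorname{lh}(E_\zeta)$. This structure has a largest cardinal, which is at most $\nu(E_\zeta)$. By the initial segment condition, it contains $E_\zeta\restriction\beta$ for each of its cardinals $\beta\in(\operatorname{crit}(E_\zeta),\nu(E_\zeta))$.

**(T2)** Suppose $(\gamma,\xi]_{\mathcal T}$ does not drop, and its first extender $E$ has critical point $\alpha$. Then $\nu_\gamma\leq\alpha=\operatorname{crit}(\iota_{\gamma,\xi})$ and $\iota_{\gamma,\xi}(\alpha)\geq\nu(E)$. The models $M_\gamma$ and $M_\xi$ have the same subsets $x$ of $\alpha$, and $\iota_{\gamma,\xi}(x)\cap\nu(E)=\iota_E(x)\cap\nu(E)$ for these $x$.

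**(T3)** Suppose $[0,\xi]_{\mathcal T}$ drops. Let $\gamma_0$ be its last drop in model or degree, and let $n$ be its final degree. For $\gamma\in[\gamma_0,\xi]_{\mathcal T}$, the model $M_\gamma$ is $n$-sound and equals $\operatorname{Hull}^{M_\gamma}_{n+1}(\nu_\gamma\cup\{p_{n+1}(M_\gamma)\})$. Moreover $\iota_{\gamma,\xi}$ maps $\rho_n(M_\gamma)$ cofinally into $\rho_n(M_\xi)$.

**(T4)** If $[0,\gamma]_{\mathcal T}$ does not drop, then $\iota_{0,\gamma}$ is elementary. Every element of $M_\gamma$ is $\iota_{0,\gamma}(g)(a)$ for some $g\in N$ and $a\in[\nu_\gamma]^{<\omega}$.

For type III premice, hulls and embeddings refer to the squash. We extend embeddings to the whole premouse in the usual way, through the ultrapower by the top extender. This extension commutes with direct limits.

Section 2 collects three known lemmas. Section 3 defines the club $C$, and Section 4 proves the theorems. Throughout these sections we assume that there is no inner model with a Woodin cardinal, and we fix $\lambda$ and $N$ as in Theorem 1.3. Note that $N\models\mathrm{ZFC}^-$, that $N$ has definable Skolem functions, and that $\lambda$ is its largest limit cardinal.

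## 2 Basic facts about substructures

The first lemma is a case of [ACW, Lemma 10]. If $\beta$ is the largest cardinal of $M$, read $(\beta^+)^M$ as the height of $M$.

**Lemma 2.1:** *Let $M$ be an $n$-sound premouse with $M=\operatorname{Hull}^M_{n+1}(\beta\cup\{q\})$. If $\tau=(\beta^+)^M\leq\rho_n(M)$, then $\operatorname{cof}(\tau)=\operatorname{cof}(\rho_n(M))$.*

*Proof:* We may assume that $\tau<\rho_n(M)$ and that $q$ lies in the $n$-th reduct. For $\zeta<\rho_n(M)$, let $h(\zeta)$ be the supremum of the ordinals below $\tau$ that enter the hull with a witness in the $\zeta$-th level of that reduct. The corresponding part of the Skolem function belongs to $M$, so $h(\zeta)<\tau$. The function $h$ is non-decreasing and cofinal in $\tau$. ⊣

The second is Baumgartner's lemma [Ba].

**Lemma 2.2:** *Let $X\prec N$ with $X\cap\lambda$ cofinal in $\lambda$. Let $\vartheta<\lambda$, and let $Y$ be the Skolem hull of $X\cup(\vartheta+1)$ in $N$. For all sufficiently large $\beta\in X\cap\lambda$, the set $X\cap(\beta^+)^K$ is cofinal in $Y\cap(\beta^+)^K$.*

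*Proof:* Fix $\zeta\in X\cap\lambda$ above $\vartheta$, and let $\beta\geq\zeta$. Every element of $Y\cap(\beta^+)^K$ is a value of some $g:[\zeta]^{<\omega}\to(\beta^+)^K$ in $X$. The supremum of $\operatorname{ran}(g)$ lies in $X\cap(\beta^+)^K$. ⊣

The third is the comparison from the proof of condensation [MS, §8]. The same phalanx appears in connection with mutual stationarity in [Sch].

**Lemma 2.3:** *Let $W$ be transitive and $\sigma:W\to N$ elementary. Suppose $\sigma\restriction(\vartheta+1)=\mathrm{id}$, where $\vartheta$ is an uncountable cardinal of $N$. Then there are a normal, maximal tree $\mathcal T$ on $N$ with last model $M_\infty$ and an elementary $j:W\to W'\trianglelefteq M_\infty$ such that:*

1. *$j\restriction\vartheta=\mathrm{id}$;*
2. *$j$ is continuous at the successor cardinals of $W$;*
3. *$\nu(E)\geq\vartheta$ for every extender $E$ used in $\mathcal T$.*

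*Proof:* Coiterate the phalanx $\langle\langle N,W\rangle,\vartheta\rangle$ with $N$, producing trees $\mathcal U$ and $\mathcal T$. Thus $\mathcal U$ starts from $W$, but applies extenders with critical point below $\vartheta$ to $N$. The pair $(\mathrm{id},\sigma)$ copies $\mathcal U$ to a tree $\mathcal U^*$ on $N$. We use the strategy of $N$ for $\mathcal U^*$ and $\mathcal T$. Let $W'$ be the last model of $\mathcal U$, and let $\pi$ be its copy map.

Suppose $M_\infty$ is a proper initial segment of $W'$. Then it is sound, so the main branch of $\mathcal T$ does not drop. Now $\pi\circ\iota^{\mathcal T}$ maps $N$ into a proper initial segment of the last model of $\mathcal U^*$, contrary to Dodd–Jensen. Hence $W'\trianglelefteq M_\infty$.

The main branch of $\mathcal U$ does not drop. Otherwise $W'$ is unsound, so $W'=M_\infty$ and both main branches drop. As usual, this gives compatible extenders on the two sides, which is impossible.

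Suppose $W'$ lies above $N$. Dodd–Jensen for $\mathcal T$ shows that $W'=M_\infty$, that $\iota^{\mathcal T}$ exists, and that $\iota^{\mathcal T}\leq\iota^{\mathcal U}$ on ordinals. Dodd–Jensen for $\mathcal U^*$ gives $\pi\circ\iota^{\mathcal U}\leq\pi\circ\iota^{\mathcal T}$ on ordinals. So $\iota^{\mathcal T}=\iota^{\mathcal U}$, and the first extenders on the main branches are compatible, again a contradiction.

Thus $W'$ lies above $W$, and the branch embedding $j$ satisfies (1). Each ultrapower on this branch is internal and has a limit cardinal as critical point, which gives (2). Finally, $W\|\vartheta=N\|\vartheta$, and $\vartheta$ is a cardinal of both models. So all extenders used have length above $\vartheta$, and $\vartheta$ remains a cardinal in the models of $\mathcal T$. Now (3) follows from (T1). ⊣

## 3 Towards a club of cutpoints

In this section $R$ denotes a structure $P\|\rho$, where $P$ is a premouse satisfying $\mathrm{ZFC}^-$ and $\rho>\omega$ is a limit cardinal of $P$.

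Let $A\subseteq\rho$, and let $\alpha<\beta<\rho$ with $\beta$ a cardinal of $R$. Say that $\alpha$ is *$\beta$-strong for $A$ in $R$* if $R$ contains an $(\alpha,\beta)$-extender $F$ over $R$ such that $\operatorname{Ult}(R\|(\alpha^+)^R,F)$ is wellfounded and
$$\iota_F(\alpha)\geq\beta,\qquad \iota_F(R\|\alpha)\|\beta=R\|\beta,\qquad \iota_F(A\cap\alpha)\cap\beta=A\cap\beta.$$
Call $A$ a *witness for $R$* if for every $\alpha<\rho$ there is an $R$-cardinal $\beta\in(\alpha,\rho)$ such that $\alpha$ is not $\beta$-strong for $A$ in $R$.

**Definition 3.1:** $Q(R)$ is the first level $Q$ of the $J$-hierarchy over $R$, possibly $R$ itself, satisfying one of the following.

* **(r)** $\rho\in Q$, $Q\models\mathrm{ZFC}^-+$ "$\rho$ is regular", and $Q$ contains a witness for $R$.
* **(s)** Some function definable over $Q$ from parameters maps a bounded subset of $\rho$ cofinally into $\rho$.

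No level satisfies both. We call $R$ *regular* or *singular* according to which holds of $Q(R)$.

If $R=K\|\rho$ with $\rho\leq\lambda$, then $Q(R)$ exists and belongs to $N$. Indeed, either $\rho$ is singular in $L[R]$, or it is inaccessible but not Woodin there. In the latter case $L[R]$ contains a witness for $R$. In both cases $Q(R)$ has height at most $(\rho^+)^{L[R]}$.

Suppose $Q=Q(R)\in P$. Every bounded subset of $\rho$ definable over $Q$ is then in $R$. So $Q$ is sound, and all its projecta are at least $\rho$.

If $R$ is regular, let $A(R)$ be the least witness in $Q$. If $R$ is singular, make the following definitions.

* $n(R)$ is the least $n$ for which (s) holds with an $r\Sigma_{n+1}$ function. For this $n$ we have $\rho_{n+1}(Q)=\rho$.
* $p(R)$ is the least finite set of ordinals $p$, in the usual order on parameters, with $Q=\operatorname{Hull}^Q_{n+1}(\rho\cup p)$.
* $\kappa(R)$ is the least $\kappa$ such that $\rho\cap\operatorname{Hull}^Q_{n+1}(\kappa\cup p(R))$ is cofinal in $\rho$. By (s), $\kappa(R)<\rho$.
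* $D(R)=\rho\cap\operatorname{Hull}^Q_{n+1}(\kappa(R)\cup p(R))$.

We need to transport $Q(R)$ along embeddings that may be discontinuous at $\rho$. The argument is the one familiar from Jensen's proofs of square and covering.

**Lemma 3.2:** *Let $i:P_0\to P_1$ be elementary, where $P_0,P_1$ are premice satisfying $\mathrm{ZFC}^-$. Let $R_0=P_0\|\delta_0$, where $\delta_0>\omega$ is a limit cardinal of $P_0$ and $Q(R_0)\in P_0$. Put $\delta_1=\sup i''\delta_0$ and $R_1=P_1\|\delta_1$. Then $Q(R_1)$ exists, and there is $\pi:Q(R_0)\to Q(R_1)$ extending $i\restriction R_0$, with $\pi(\delta_0)=\delta_1$ if $\delta_0\in Q(R_0)$. Moreover:*

1. *If $R_0$ is regular, then so is $R_1$, and $A(R_1)=i(A(R_0))\cap\delta_1$.*
2. *If $R_0$ is singular and $n=n(R_0)$, then $R_1$ is singular, $n(R_1)=n$, $\pi$ is $r\Sigma_{n+1}$-elementary, and $\pi(p(R_0))=p(R_1)$.*

*Proof:* Let $Q_0=Q(R_0)$, and let $\pi:Q_0\to Q_1$ be its ultrapower by $i\restriction R_0$. This is formed from pairs $(g,a)$ with $\operatorname{dom}(g)\in R_0$ and $a\in i(\operatorname{dom}(g))$. If $R_0$ is regular or $n=0$, we use functions $g\in Q_0$. Otherwise we use functions that are $r\Sigma_n$ over $Q_0$ in parameters.

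All these functions belong to $P_0$. Hence $[g,a]\mapsto i(g)(a)$ is a $\Sigma_0$-embedding of $Q_1$ into $i(Q_0)$, and $Q_1$ is wellfounded. Each such function into $\delta_0$ is bounded, and so belongs to $R_0$. Thus $\pi$ extends $i\restriction R_0$ and sends $\delta_0$ to $\delta_1$. If $Q_0=R_0$, then $Q_1=R_1$.

By the upward extension of embeddings ([Je72], [SZ]), $Q_1$ is a level over $R_1$, and in the singular case $\pi$ is an $n$-embedding. In the regular case Łoś's theorem holds for all formulas, so $\pi$ is elementary. Every proper level of $Q_1$ over $R_1$ embeds elementarily into a proper level of $i(Q_0)$ over $i(R_0)$. Therefore no such level satisfies (r) or (s).

In the regular case it follows that $Q_1=Q(R_1)$ and $\pi(A(R_0))=A(R_1)$. Since $\pi$ and $i$ agree on the bounded parts of $A(R_0)$, we get (1).

In the singular case put $p=p(R_0)$. The set $\pi''D(R_0)$ is cofinal in $\delta_1$ and is contained in $\operatorname{Hull}^{Q_1}_{n+1}(i(\kappa(R_0))\cup\pi(p))$. So $Q_1=Q(R_1)$, $R_1$ is singular, and $n(R_1)\leq n$.

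If $n>0$, consider an $r\Sigma_n$ Skolem term $t$, a parameter $[g,a]$, and $\zeta<\delta_0$. The values $t^{Q_0}(x,g(u))<\delta_0$, for $x<\zeta$ and $u\in\operatorname{dom}(g)$, have a bound $y<\delta_0$. By Łoś's theorem, $i(y)$ bounds the values $t^{Q_1}(x,[g,a])<\delta_1$ for $x<i(\zeta)$. Hence $n(R_1)=n$.

Finally, $Q_1=\operatorname{Hull}^{Q_1}_{n+1}(\delta_1\cup\pi(p))$. If a smaller parameter had this property, then $Q_1$ would satisfy
$$\exists q<\pi(p)\ \big(\pi(p)\in\operatorname{Hull}_{n+1}(\delta_1\cup q)\big).$$
This $r\Sigma_{n+1}$ statement pulls back to $Q_0$ and contradicts the minimality of $p$. ⊣

**Lemma 3.3:** *In case (2) of Lemma 3.2, suppose that $\alpha=\operatorname{crit}(i)<\delta_0$ and $\kappa(R_1)\leq i(\alpha)$. Then $D(R_1)\cap[\alpha,i(\alpha))=\emptyset$.*

*Proof:* Let $H=\operatorname{Hull}^{Q(R_0)}_{n+1}(\alpha\cup p(R_0))$. Suppose $H\cap\delta_0\subseteq y<\delta_0$. Applying $\pi$ to this $r\Pi_{n+1}$ statement gives
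$$\delta_1\cap\operatorname{Hull}^{Q(R_1)}_{n+1}(i(\alpha)\cup p(R_1))\subseteq i(y),$$
contrary to $\kappa(R_1)\leq i(\alpha)$.

So $H\cap\delta_0$ is cofinal in $\delta_0$. Then $\pi''H=\operatorname{Hull}^{Q(R_1)}_{n+1}(\alpha\cup p(R_1))$ meets $\delta_1$ cofinally. Hence $\kappa(R_1)\leq\alpha$ and $D(R_1)\subseteq\operatorname{ran}(\pi)$. This range is disjoint from $[\alpha,i(\alpha))$. ⊣

From now on $R=K\|\lambda$.

**Definition 3.4:** If $R$ is regular, $C$ is the set of limit cardinals $\beta<\lambda$ of $K$ with the following property: for every $\alpha<\beta$ there is a $K$-cardinal $\beta_0\in(\alpha,\beta)$ such that $\alpha$ is not $\beta_0$-strong for $A(R)$ in $R$.

If $R$ is singular, $C$ is the $K$-least club in $\lambda$ that consists of $K$-cardinals and has order type $\operatorname{cof}^K(\lambda)$.

In the first case $C$ is club because $\lambda$ is regular in $Q(R)$. In the second case $\operatorname{otp}(C)<\lambda$. In both cases $C$ is definable over $N$ without parameters.

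## 4 Towards one Woodin cardinal

We now prove Theorem 1.3. Fix $X$ as in its statement, and let $\chi=\max(\omega_2,|X|^+)<\lambda$. Choose $\eta\in C$ above $\chi$. If $R$ is singular, choose $\eta$ so large that
$$\operatorname{otp}(C)<\eta,\qquad\kappa(R)<\eta,\qquad D(R)\cap(\chi,\eta)\neq\emptyset.$$
Let $\vartheta=(\eta^+)^K$, and let $Y$ be the Skolem hull of $X\cup(\vartheta+1)$ in $N$. Let $\sigma:W\to N$ be the inverse of the collapse of $Y$, and write $\bar x=\sigma^{-1}(x)$. Take $\mathcal T$ and $j:W\to W'$ from Lemma 2.3. Put
$$\lambda'=\sup j''\bar\lambda,\qquad R'=W'\|\lambda',\qquad C'=j(\bar C)\cap\lambda',\qquad B=\{j(\bar\beta):\beta\in C\cap X\}.$$

Then $\lambda'$ is a limit cardinal of $W'$, and $B\subseteq C'$ is cofinal in $\lambda'$. By Lemmas 2.2 and 2.3(2), all sufficiently large $\beta\in C\cap X$ satisfy
$$\operatorname{cof}\big((j(\bar\beta)^+)^{R'}\big)=\operatorname{cof}\big(X\cap(\beta^+)^K\big)\leq|X|.\tag{1}$$
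It therefore suffices to prove:

$(*)$ *$\operatorname{cof}((\beta^+)^{R'})$ has the same value for all sufficiently large $\beta\in B$.*

**Lemma 4.1:**

1. *Suppose $R$ is regular. Then $R'$ is regular, $A':=A(R')\in W'$, and $\eta\in C'$. Whenever $\alpha<\beta\in C'$, there is an $R'$-cardinal $\beta_0\in(\alpha,\beta)$ such that $\alpha$ is not $\beta_0$-strong for $A'$ in $R'$.*
2. *Suppose $R$ is singular. Then $R'$ is singular, $\operatorname{otp}(C')<\eta$, $\kappa(R')<\eta$, and $D(R')\cap(\chi,\eta)\neq\emptyset$.*

*Proof:* Both $\sigma$ and $j$ fix all ordinals up to and including $\eta$. In the first case Lemma 3.2, applied to $j$, shows that $R'$ is regular and $A'=j(A(\bar R))\cap\lambda'$. The rest follows by elementarity. In the second case $\operatorname{cof}^W(\bar\lambda)<\eta$, so $\lambda'=j(\bar\lambda)$, and again elementarity suffices. ⊣

Let $\xi$ be least such that $M_\xi$ is the last model of $\mathcal T$ or $\operatorname{lh}(E_\xi)\geq\lambda'$. Put $M=M_\xi$ and $b=[0,\xi]_{\mathcal T}$. All extenders used on $b$ have length less than $\lambda'$. We claim that
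$$M\|(\lambda'^+)^{W'}=W'\|(\lambda'^+)^{W'}.\tag{2}$$
This is clear if $M=M_\infty$. Otherwise, by (T1), it suffices to see that $\operatorname{lh}(E_\xi)\geq(\lambda'^+)^{W'}$. If this failed, $\operatorname{lh}(E_\xi)$ would be a cardinal of $W'$ and hence equal to $\lambda'$. But $R'$ has no largest cardinal, contrary to (T1).

Call $\beta$ a *cutpoint of $b$* if no extender $E$ used on $b$ satisfies $\operatorname{crit}(E)<\beta<\nu(E)$.

**Lemma 4.2:** *Suppose $R$ is regular. Let $E$ be the first extender on a non-dropping tail $(\gamma,\xi]_{\mathcal T}$ of $b$, and let $\alpha=\operatorname{crit}(E)$. If*
$$\iota_{\gamma,\xi}(A'\cap\alpha)\cap\nu(E)=A'\cap\nu(E),$$
*then $C'\cap(\alpha,\nu(E))=\emptyset$.*

*Proof:* Let $\beta_0\in(\alpha,\nu(E))$ be a cardinal of $R'$. By (T1), $F=E\restriction\beta_0$ belongs to $R'$ and is an extender over $R'$. The factor map
$$\operatorname{Ult}(R'\|(\alpha^+)^{R'},F)\to\operatorname{Ult}(R'\|(\alpha^+)^{R'},E)$$
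is the identity on $\beta_0$. Its target is wellfounded and agrees with $R'$ below $\nu(E)$. By (T2) and the hypothesis, $F$ shows that $\alpha$ is $\beta_0$-strong for $A'$ in $R'$. As $\beta_0$ was arbitrary, Lemma 4.1(1) gives the conclusion. ⊣

**Lemma 4.3:** *Every sufficiently large $\beta\in C'$ is a cutpoint of $b$.*

*Proof:* If $\xi$ is not a limit ordinal, then $\nu_\xi<\lambda'$ and there is nothing to prove. So let $\xi$ be a limit ordinal.

Let $z=A'$ if $R$ is regular. Otherwise let $z$ be the increasing enumeration of $C'$. By (2), $z\in M$. Choose a nonzero $\gamma_1\in b\cap\xi$, past all drops, with $z\in\operatorname{ran}(\iota_{\gamma_1,\xi})$. Since $\nu_{\gamma_1}<\lambda'$, we need only consider extenders used on $b$ after $\gamma_1$.

Let $E$ be such an extender, applied to $M_\gamma$. Put $\alpha=\operatorname{crit}(E)$ and $e=\iota_{\gamma,\xi}$, so that $z\in\operatorname{ran}(e)$. In the regular case $e(A'\cap\alpha)=A'\cap e(\alpha)$, and Lemma 4.2 applies. In the singular case $\operatorname{dom}(z)<\eta<\vartheta\leq\alpha$, so $C'\subseteq\operatorname{ran}(e)$. Thus $C'$ is disjoint from $[\alpha,e(\alpha))$, which includes $(\alpha,\nu(E))$. ⊣

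We prove $(*)$ in three cases.

**Lemma 4.4:** *If some proper initial segment of $M$ of height at least $\lambda'$ projects below $\lambda'$, then $(*)$ holds.*

*Proof:* Let $P$ be the least such segment. All cardinals of $R'$ are cardinals of $P$. In particular $\rho_0(P)\geq\lambda'$, even if $P$ is of type III. Choose $n$ with $\rho_{n+1}(P)<\lambda'\leq\rho_n(P)$. Since $P$ is $(n+1)$-sound, Lemma 2.1 gives $\operatorname{cof}((\beta^+)^{R'})=\operatorname{cof}(\rho_n(P))$ for all sufficiently large $\beta<\lambda'$. ⊣

We may now assume that there is no such segment. Then $M$ and $R'$ have the same cardinals below $\lambda'$.

For a cutpoint $\beta\in C'$ of $b$, let $\gamma(\beta)$ be the least $\gamma\in b$ such that either $\gamma=\xi$ or the next extender on $b$ has critical point at least $\beta$. All earlier extenders on $b$ have critical point below $\beta$, and hence natural length at most $\beta$. The branch has only finitely many drops, so $(\gamma(\beta),\xi]_{\mathcal T}$ has no drop in model or degree when $\beta$ is large. By Lemma 4.3 and (T2), all sufficiently large $\beta\in C'$ therefore satisfy
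$$\nu_{\gamma(\beta)}\leq\beta\qquad\text{and}\qquad(\beta^+)^{M_{\gamma(\beta)}}=(\beta^+)^M=(\beta^+)^{R'}.\tag{3}$$

The next lemma is the last-drop argument of [Ad21].

**Lemma 4.5:** *If $b$ drops, then $(*)$ holds.*

*Proof:* Let $n$ be the final degree of $b$. If $\rho_n(M)<\lambda'$, choose $m<n$ with $\rho_{m+1}(M)<\lambda'\leq\rho_m(M)$. Then $M$ is $(m+1)$-sound, and we conclude as in Lemma 4.4. So assume $\rho_n(M)\geq\lambda'$.

Let $\beta\in C'$ be large, $\gamma=\gamma(\beta)$, and $\tau=(\beta^+)^{R'}$. Then $\tau\leq\rho_n(M_\gamma)$. For $\gamma=\xi$ this follows from our assumption. For $\gamma<\xi$ it follows from (3) and $\beta\leq\operatorname{crit}(\iota_{\gamma,\xi})<\rho_n(M_\gamma)$. Now (3), (T3) and Lemma 2.1 yield
$$\operatorname{cof}(\tau)=\operatorname{cof}(\rho_n(M_\gamma))=\operatorname{cof}(\rho_n(M)).$$
The right-hand side does not depend on $\beta$. ⊣

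**Lemma 4.6:** *If $b$ does not drop, then $(*)$ holds.*

*Proof:* Let $i=\iota_{0,\xi}:N\to M$. For $\beta\in C'$, let $\mu(\beta)$ be the least $\mu$ with $i(\mu)\geq\beta$. This is a cardinal of $K$. It is at most $\lambda$, since $i(\lambda)$ is the largest limit cardinal of $M$. We first show that, for all large $\beta\in C'$,
$$\operatorname{cof}\big((\beta^+)^{R'}\big)=\operatorname{cof}\big((\mu(\beta)^+)^K\big).\tag{4}$$

Write $\gamma=\gamma(\beta)$, $e=\iota_{0,\gamma}$, $\mu=\mu(\beta)$ and $\tau=(\beta^+)^{M_\gamma}$. As $\iota_{\gamma,\xi}\restriction\beta$ is the identity, $\mu$ is also least with $e(\mu)\geq\beta$. For $\zeta<(\mu^+)^K$ put
$$h(\zeta)=\sup\big(\tau\cap\{e(g)(a):g\in K\|\zeta\text{ is a function},\ a\in[\beta]^{<\omega}\}\big).$$
Take a surjection $s:\mu\to K\|\zeta$ in $N$. Since $e''\mu\subseteq\beta$, the displayed set is contained in
$$\{e(s)(x)(a):x<\beta,\ a\in[\beta]^{<\omega}\}.$$
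This set belongs to $M_\gamma$ and has size at most $\beta$ there. Hence $h(\zeta)<\tau$.

On the other hand, $\tau\leq e((\mu^+)^K)$. By (3) and (T4), each ordinal below $\tau$ is $e(g)(a)$ for some $a\in[\beta]^{<\omega}$ and some $g:[\mu]^{<\omega}\to(\mu^+)^K$ in $N$. Any such $g$ lies in $K\|(\mu^+)^K$. So $h$ is non-decreasing and cofinal in $\tau$, which proves (4).

If $\mu(\beta)\geq\chi$, weak covering gives $\operatorname{cof}((\mu(\beta)^+)^K)\geq\chi>|X|$. By (1) and (4), then, $\mu(\beta)<\chi$ for all large $\beta\in B$. The function $\mu$ is non-decreasing. If it is eventually constant on $B$, then (4) gives $(*)$.

Suppose it is not, and let $\delta=\sup\{\mu(\beta):\beta\in B\}$. Then $\delta\leq\chi$ is a limit cardinal of $K$, and
$$\sup i''\delta=\lambda'.$$
Since $\lambda'>\eta>\delta$, the embedding $i$ has a critical point $\alpha<\delta$. Let $E$ be the first extender on $b$. By Lemma 2.3(3),
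$$\alpha<\chi<\eta<\vartheta\leq\nu(E)\leq i(\alpha).\tag{5}$$
Apply Lemma 3.2 to $i$ with $R_0=K\|\delta$. By (2), the resulting $R_1$ is $R'$. Together with Lemma 4.1, this shows that $R_0$, $R'$ and $R$ are all regular or all singular.

If they are regular, then $A'=i(A(R_0))\cap\lambda'$, so $i(A'\cap\alpha)=A'\cap i(\alpha)$. Lemma 4.2 gives $C'\cap(\alpha,\nu(E))=\emptyset$. But $\eta$ belongs to this set by (5) and Lemma 4.1(1).

If they are singular, then $\kappa(R')<\eta<i(\alpha)$. Lemma 3.3 gives $D(R')\cap[\alpha,i(\alpha))=\emptyset$. But $D(R')$ meets $(\chi,\eta)$ by Lemma 4.1(2), and this contradicts (5). ⊣

This completes the proof of Theorem 1.3.

*Proof of Theorem 1.2:* Take $N$ and $C$ for $\lambda=\aleph_\omega$. For $n\geq2$ let $\beta_n=\min(C\setminus\aleph_n)$ and $\tau_n=(\beta_n^+)^K$. By weak covering, $\operatorname{cof}(\tau_n)=\aleph_{m(n)}$ for some finite $m(n)\geq n$. So $J=\{m(n):n\geq2\}$ is infinite.

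Let $f$ be a stationary pattern, and let $\Theta$ be a large regular cardinal. There is $Z\prec H_\Theta$ with $N\in Z$ and $\operatorname{cof}(Z\cap\aleph_m)=\aleph_{f(m)}$ for all $m>\max f$. Choose a cofinal subset of least size in each $Z\cap\aleph_m$. By passing to a Skolem hull, inside $Z$, of $\{N\}$ and the union of these sets, we may assume $|Z|\leq\aleph_{\max f}$. Theorem 1.3 now applies to $X=Z\cap N$.

Each $\beta_n$ belongs to $X$, and $Z$ contains an increasing cofinal map from $\aleph_{m(n)}$ into $\tau_n$. Thus, for all large $n$,
$$\aleph_{f(m(n))}=\operatorname{cof}(Z\cap\aleph_{m(n)})=\operatorname{cof}(X\cap\tau_n).$$
The last term is eventually constant. Hence $f$ is eventually constant on $J$. ⊣

Theorem 1.1 follows by choosing an $f$ that takes both values infinitely often on $J$.

*Proof of Corollary 1.4:* Suppose there is no such inner model, and take $N$ and $C$ for $\lambda=\aleph_{\omega_1}$. As above, there is $Z\prec H_\Theta$ of size at most $\aleph_l$ with $\omega_1\cup\{N\}\subseteq Z$ and with the prescribed cofinalities. For club many limit ordinals $\alpha<\omega_1$ we have $\aleph_\alpha\in C\cap Z$, and weak covering gives $(\aleph_\alpha^+)^K=\aleph_{\alpha+1}$. By Theorem 1.3, $\operatorname{cof}(Z\cap\aleph_{\alpha+1})$ is constant on a club. This club meets both $S$ and its complement, a contradiction. ⊣

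## 5 Open Questions

We have not obtained projective determinacy. Our proof places $Q(K\|\lambda)$ inside an iterable model before any substructure is chosen. The induction in [Ad21] supplies mice over bounded subsets of a singular cardinal. In our setting it is not clear that these give an iterable model in which $\lambda$ itself fails to be Woodin.

**Question 1:** *Suppose every $f:\omega\to\{0,1\}$ is a stationary pattern. Does projective determinacy hold?*

A large gap also remains between Theorem 1.1 and Jensen's upper bound.

**Question 2:** *Is the hypothesis of Question 1 consistent relative to infinitely many Woodin cardinals?*
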